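\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\power}{\mathcal{P}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\fr}{{}^\frown}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Fix}{Fix}

\title{A uniform bound on the strength of ultrafilters above choiceless large cardinals}
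\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be a rank Berkeley cardinal and let $\gamma\geq\lambda$. Adkisson and Ben-Neria showed that the ultrapower of $\gamma$ by a well-founded ultrafilter on an ordinal is a surjective image of $\power(\gamma)$. We show that $\power(\gamma)$ surjects onto a single ordinal which bounds all of these ultrapowers and is fixed by all of the ultrapower maps. For a proper class of $\gamma$, the ordinal we construct is exactly the supremum of the ultrapowers.

We also show that such an ultrafilter is $(\kappa,\kappa^+)$-regular for fewer than $\lambda$ cardinals $\kappa$, and that its Prikry forcing collapses or singularizes fewer than $\lambda$ cardinals in total.
\end{abstract}

\section{Introduction}

By Kunen's theorem \cite{Kunen}, the strongest elementary embedding axioms contradict the axiom of choice. In ZF they have developed a structure theory of their own, which often resembles that of the axiom of determinacy. Building on ideas of Woodin, Cutolo and Asper\'o, Goldberg \cite{GoldbergEven,GoldbergMeasurable,GoldbergContinuum} obtained much of this theory from a rank Berkeley cardinal, a first-order consequence of a Reinhardt cardinal due to Schlutzenberg. One of his results is that every sufficiently large regular cardinal then carries a uniform well-founded ultrafilter.

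Adkisson and Ben-Neria \cite{AB} asked how strong these ultrafilters can be. Write $j_U(\gamma)$ for the order type of ${}^X\gamma/U$, and $\Theta(R)$ for the least nonzero ordinal onto which $R$ does not surject. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 2]{AB}}]\label{THM:AB}
If $\gamma$ lies above a rank Berkeley cardinal and $U$ is a well-founded ultrafilter on a well-ordered set, then ${}^\gamma\gamma$ surjects onto $j_U(\gamma)$. Equivalently, $j_U(\gamma)<\Theta(\power(\gamma))$.
\end{theorem}

This sharpens Goldberg's result that $j_U(\gamma)<\Theta(V_{\epsilon+1})$ when $\epsilon$ is even and $U$ is an ultrafilter of this kind on $\gamma<\Theta(V_{\epsilon+1})$ \cite[Proposition 7.7]{GoldbergContinuum}. For large even $\epsilon$, Goldberg also bounds the number of sufficiently complete ultrafilters on such a $\gamma$ below $\Theta(V_{\epsilon+1})$ \cite[Theorem 7.1]{GoldbergContinuum}. From Theorem \ref{THM:AB}, Adkisson and Ben-Neria deduce that if $\rho\geq\Theta(\power(\gamma))$, then $U$ is not $(\gamma,\rho)$-regular and the Prikry forcing $\po(U)$ does not collapse $\rho$ to $\gamma$ \cite[Theorems 4 and 5]{AB}.

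These results leave two questions:
\begin{itemize}
\item[(I)] How close to $\Theta(\power(\gamma))$ do the ordinals $j_U(\gamma)$ come as $U$ varies?
\item[(II)] How regular can one ultrafilter $U$ be, and how many cardinals can $\po(U)$ collapse?
\end{itemize}

Throughout, we work in ZF and $\lambda$ is a rank Berkeley cardinal. Our main theorem, proved in Section \ref{SEC:Uniform}, concerns (I). Let $\Theta_{\OD}(R)$ be defined like $\Theta(R)$, using only ordinal definable surjections.

\begin{theorem}\label{THM:Main1}
For every ordinal $\gamma\geq\lambda$ there is an ordinal $\mu=\mu(\gamma)>\gamma$ such that:
\begin{enumerate}
\item $j_U(\mu)=\mu$ for every well-founded ultrafilter $U$ on a well-ordered set;
\item there is a surjection from $\power(\gamma)$ onto $\mu$;
\item $\cf(\mu)=\omega$ and $\mu\leq\Theta_{\OD}(\power(\gamma))$.
\end{enumerate}
In particular, $\sup_U j_U(\gamma)<\Theta(\power(\gamma))$.
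\end{theorem}

So the bound in Theorem \ref{THM:AB} is never the least upper bound. Since $\mu$ is a fixed point, it also bounds all compositions $j_{U_1}(\cdots j_{U_n}(\gamma)\cdots)$. The next statement follows at once.

\begin{corollary}
Suppose $\rho>\lambda$ is not a surjective image of $\power(\gamma)$ for any $\gamma<\rho$. Then the common fixed points of all the maps $j_U$ are unbounded in $\rho$.
\end{corollary}

For a proper class of $\gamma$, the bound $\mu(\gamma)$ is best possible, and we can name its value.

\begin{theorem}\label{THM:Main2}
Let $\epsilon$ be a limit ordinal above an almost supercompact cardinal $\kappa\geq\lambda$. Then for all sufficiently large $\gamma<\Theta_{\OD}(V_{\epsilon+1})$,
\[
\sup_U j_U(\gamma)=\mu(\gamma)=\Theta_{\OD}(V_{\epsilon+1}).
\]
\end{theorem}

Our answers to (II) do not depend on the size of power sets. They hold for all cardinals, including those below $\lambda$, and are proved in Sections \ref{SEC:Regular} and \ref{SEC:Prikry}.

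\begin{theorem}\label{THM:Main3}
Let $U$ be a well-founded ultrafilter on a well-ordered set. There are fewer than $\lambda$ infinite cardinals $\kappa$ for which $U$ is $(\kappa,\kappa^+)$-regular. Hence $U$ is not $(\kappa,\kappa^{+\lambda})$-regular for any infinite cardinal $\kappa$.
\end{theorem}

\begin{theorem}\label{THM:Main4}
Let $U$ be a well-founded ultrafilter on a well-ordered set.
\begin{enumerate}
\item Fewer than $\lambda$ cardinals are collapsed by some condition of $\po(U)$.
\item Fewer than $\lambda$ regular cardinals are singularized by some condition of $\po(U)$.
\item For every $\gamma\geq\lambda$, $\po(U)$ preserves the cardinal $\mu(\gamma)^+$.
\end{enumerate}
\end{theorem}

Since $\mu(\gamma)^+\leq\Theta(\power(\gamma))$, the third clause implies \cite[Theorem 5]{AB}. The first clause gives:

\begin{corollary}\label{COR:Alephs}
$\po(U)$ preserves every cardinal of the form $\aleph_{\lambda\cdot\alpha}$.
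\end{corollary}

In Section \ref{SEC:Discussion} we show that $\lambda$ is the optimal bound in Theorems \ref{THM:Main3} and \ref{THM:Main4}(1) if every set in $V_\lambda$ is well-orderable. The examples lie below $\lambda$. We have not been able to decide whether $\po(U)$ can collapse any cardinal above $\lambda$.

The proofs owe several ideas to earlier work. The use of the identity $j(f)=_U j\circ f$ is from \cite{AB}. The use of Ketonen ranks, and the method of bounding an ordinal by recovering the action of $j$ on it from less information, are Goldberg's \cite{GoldbergMeasurable,GoldbergContinuum}. Section \ref{SEC:Regular} applies ZFC arguments of Ketonen \cite{Ketonen} and Lipparini \cite{Lipparini} inside inner models.

\section{Preliminaries}

Let $U$ be an ultrafilter on $X$. We write ``a.e.'' for ``on a set in $U$''. We call $U$ \emph{well-founded} if ${}^X\gamma/U$ is well-ordered for every ordinal $\gamma$. In that case, for $f:X\to\Ord$, we let $[f]_U$ be the order type of the set of classes below $f$.

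A well-founded ultrafilter is $\sigma$-complete. Otherwise there is $g:X\to\omega$ which exceeds each constant a.e., and the functions $\max(g-m,0)$, $m<\omega$, form a descending sequence. An ultrafilter on a well-ordered set is isomorphic to one on an ordinal, and we pass to such a copy without comment.

Let $U^0$ be the principal ultrafilter on $X^0=\{\emptyset\}$. For $B\subseteq X^{n+1}$ put $B_x=\{t\mid \la x\ra\fr t\in B\}$, and let $B\in U^{n+1}$ iff $\{x\mid B_x\in U^n\}\in U$. If $U$ is well-founded then so is each $U^n$. This follows by induction, because sending $f$ to $x\mapsto[t\mapsto f(\la x\ra\fr t)]_{U^n}$ preserves order.

Define $o:\Ord\to\Ord$ by recursion:
\[
o(\alpha)=\sup\{[o\uhr\alpha]_D+1\mid D\text{ is a well-founded ultrafilter on }\alpha\}.
\]
For a well-founded ultrafilter $U$ on an ordinal $\delta$, let $r(U)=[o\uhr\delta]_U$. This ordinal will play the role of the Ketonen rank of $U$.

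\begin{definition}
A cardinal $\lambda$ is \emph{rank Berkeley} if whenever $\alpha<\lambda<\eta$, some elementary $j:V_\eta\to V_\eta$ has critical point $\cp(j)$ strictly between $\alpha$ and $\lambda$. A cardinal $\kappa$ is \emph{almost supercompact} if whenever $\alpha<\kappa<\eta$, there are $\bar\eta<\kappa$ and an elementary $\pi:V_{\bar\eta}\to V_\eta$ with $\pi(\alpha)=\alpha$.
\end{definition}

Almost supercompact cardinals are used only for Theorem \ref{THM:Main2}. They form a proper class in our setting, and $\pi$ can be chosen with any given element of $V_\eta$ in its range \cite[Section 2.2]{GoldbergMeasurable}.

Fix $N<\omega$ so large that if $V_\eta\prec_{\Sigma_N}V$, then $\eta$ is a limit ordinal and $V_\eta$ correctly computes well-foundedness of ultrafilters, the ordinals $[f]_U$, the function $o$, cardinalities of well-orderable sets, and the canonical enumeration of the $\OD$ sets. Call such an $\eta$ \emph{correct}.

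From now on, an \emph{embedding} is an elementary $j:V_\eta\to V_\eta$ with $\eta>\lambda$ correct and $\cp(j)<\lambda$. We say that $j$ \emph{fixes} $p$ if $p\in V_\eta$ and $j(p)=p$. Let $\Fix(j)$ be the set of ordinals fixed by $j$.

\begin{lemma}\label{LEM:FixOD}
Any finitely many $\OD$ sets are simultaneously fixed by some embedding.
\end{lemma}
\begin{proof}
Suppose their tuple is the $\xi$-th $\OD$ set, and take a correct $\eta>\xi,\lambda$. As in \cite[Remark 10]{AB}, code $\xi$ and $\eta$ by one ordinal $\tau$, and restrict to $V_\eta$ an elementary map $V_{\tau+1}\to V_{\tau+1}$ with critical point below $\lambda$. The restriction fixes $\xi$, and therefore fixes the tuple.
\end{proof}

The next lemma is a form of Goldberg's theorem on fixed points (see \cite[Lemma 4.6]{GoldbergMeasurable} and \cite[Theorem 17]{AB}). We need it for all embeddings fixing a suitable ordinal, and with no further completeness assumption, so we include a proof.

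\begin{lemma}\label{LEM:Rank}
Let $U$ be a well-founded ultrafilter on an ordinal $\delta$, and let $j$ be an embedding fixing $\delta$ and $r(U)$. Then $j(U)=U$ and $\Fix(j)\cap\delta\in U$. Consequently $j([f]_U)=[j\circ f]_U$ for every $f:\delta\to\Ord$ in the domain of $j$.
\end{lemma}
\begin{proof}
Let $W=j(U)$. This is a well-founded ultrafilter on $\delta$, and $r(W)=j(r(U))=r(U)$. Suppose that $A=\{\alpha<\delta\mid j(\alpha)>\alpha\}$ belongs to $W$. For $\alpha\in A$ let
\[
D_\alpha=\{B\subseteq\alpha\mid\alpha\in j(B)\}.
\]
This is an ultrafilter on $\alpha$. The map $f\mapsto j(f)(\alpha)$ shows that it is well-founded in the domain of $j$, and hence in $V$. For $B\subseteq\delta$ we have
\[
B\in U\iff j(B)\in W\iff\{\alpha\in A\mid B\cap\alpha\in D_\alpha\}\in W.
\]
For $f:\delta\to\Ord$ define $f^*(\alpha)=[f\uhr\alpha]_{D_\alpha}$ on $A$. By the last display, $f<_U g$ implies $f^*<_W g^*$. So $[f]_U\leq[f^*]_W$, by induction on $[f]_U$. For $f=o\uhr\delta$ we have $f^*(\alpha)<o(\alpha)$ on $A$, which gives $r(U)<r(W)$, a contradiction.

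Thus $F=\Fix(j)\cap\delta\in W$. Since $j(B)\cap F=B\cap F$ for all $B\subseteq\delta$, it follows that $W=U$. Finally, $j([f]_U)=[j(f)]_U$, and $j(f)$ agrees with $j\circ f$ on $F$.
\end{proof}

\section{A Uniform Bound for Ultrafilters on Ordinals}\label{SEC:Uniform}

In this section $Z$ is either an ordinal $\gamma\geq\lambda$, or $V_\epsilon$ for a limit ordinal $\epsilon\geq\lambda$. Let $R=\power(Z)$ and $\theta=\Theta_{\OD}(R)$, so that $\theta$ is a limit ordinal above $\lambda$. There is an $\OD$ injection of $Z\times Z$ into $Z$. Hence functions from $Z$ to $Z$ are coded by elements of $R$, and there is an $\OD$ surjection from $R$ onto $R\times R$. For $0<\xi<\theta$ let $s_\xi$ be the least $\OD$ surjection from $R$ onto $\xi$.

\begin{lemma}\label{LEM:Bounded}
Every $\OD$ function into $\theta$ whose domain is $R$, or an ordinal below $\theta$, has bounded range.
\end{lemma}
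\begin{proof}
If an $\OD$ function $h:R\to\theta$ were cofinal, then $(x,y)\mapsto s_{h(x)+1}(y)$ would be an $\OD$ surjection from $R\times R$ onto $\theta$. For a function on $\xi<\theta$, compose with $s_\xi$.
\end{proof}

The proof of Theorem \ref{THM:Main1} rests on the following notion.

\begin{definition}
$Z$ \emph{controls} an ordinal $\zeta$ if there is an $\OD$ set $p$, called a \emph{witness}, such that for all embeddings $j,k$ which fix $Z$, $\zeta$ and $p$,
\[
j\uhr Z=k\uhr Z\implies j\uhr\zeta=k\uhr\zeta.
\]
\end{definition}

The embeddings $j$ and $k$ may have different domains. Note that being a witness is a first-order property.

\begin{lemma}\label{LEM:Control}${}$
\begin{enumerate}
\item If $Z$ controls $\zeta$, then it controls every ordinal $\leq\zeta+1$.
\item If $Z$ controls $\gamma\geq\lambda$ and $\gamma$ controls $\zeta$, then $Z$ controls $\zeta$.
\item If $Z$ controls $\zeta$ and $U$ is a well-founded ultrafilter on an ordinal $\delta$, then $Z$ controls $j_U(\zeta)$.
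\item If $\cf(\nu)>\omega$ and $Z$ controls every $\zeta<\nu$, then $Z$ controls $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}${}$
\begin{enumerate}
\item If $p$ is a witness for $\zeta$, then $(p,\zeta)$ is a witness for each ordinal $\leq\zeta+1$.

\item If $p,q$ are the two given witnesses, use $(p,q,\gamma)$.

\item Let $p$ be a witness for $\zeta$. Suppose that $j,k$ fix $Z$ and $(p,\zeta,\delta,r(U))$, and agree on $Z$. Then they agree on $\zeta$. Every $\xi<j_U(\zeta)$ is $[f]_U$ for some $f:\delta\to\zeta$, and Lemma \ref{LEM:Rank} gives
\[
j(\xi)=[j\circ f]_U=[k\circ f]_U=k(\xi).
\]

\item For $\zeta<\nu$ let $p_\zeta$ be the least witness in the canonical order of $\OD$. The sequence $\vec p=\la p_\zeta\mid\zeta<\nu\ra$ is $\OD$. Suppose that $j,k$ fix $Z,\nu,\vec p$ and agree on $Z$.

Given $\zeta_0<\nu$, let $\zeta_{n+1}=\max(j(\zeta_n),k(\zeta_n))+1$ and $\zeta=\sup_n\zeta_n$. Then $\zeta<\nu$. Both embeddings are continuous at ordinals of cofinality $\omega$, so both fix $\zeta$. Hence both fix $p_\zeta$, and they agree on $\zeta$. As $\zeta_0$ was arbitrary, they agree on $\nu$.\qedhere
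\end{enumerate}
\end{proof}

The next proposition is a counterpart, for ordinal definable parameters, of Goldberg's undefinability theorem \cite[Section 3]{GoldbergContinuum}.

\begin{proposition}\label{PROP:NoControl}
$Z$ does not control $\theta$.
\end{proposition}
\begin{proof}
Suppose that $p$ is a witness, and let $\mathcal E$ be the class of embeddings which fix $Z$, $\theta$ and $p$. Fix $\xi<\theta$. Send the code of $j\uhr Z$ to $j(\xi)$ for each $j\in\mathcal E$, and send all other elements of $R$ to $0$. Since $p$ is a witness, this is a well-defined $\OD$ function from $R$ to $\theta$. By Lemma \ref{LEM:Bounded},
\[
g(\xi)=\sup\{j(\xi)+1\mid j\in\mathcal E\}<\theta.
\]
The function $g$ is $\OD$. For $i<\lambda$ define $c_i=\sup\{g(c_{i'})\mid i'<i\}$. Each $c_i$ is below $\theta$, again by Lemma \ref{LEM:Bounded}.

The sequence $\vec c=\la c_i\mid i<\lambda\ra$ is $\OD$, so by Lemma \ref{LEM:FixOD} some $j\in\mathcal E$ fixes it. Let $\kappa=\cp(j)$. Then $\kappa<j(\kappa)<\lambda$, and
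\[
j(c_\kappa)=c_{j(\kappa)}\geq g(c_\kappa)>j(c_\kappa).
\]
This is a contradiction.
\end{proof}

\begin{definition}
$\mu(Z)$ is the least ordinal which $Z$ does not control.
\end{definition}

\begin{theorem}\label{THM:muZ}
The ordinal $\mu=\mu(Z)$ has cofinality $\omega$, is at most $\Theta_{\OD}(\power(Z))$, and is a surjective image of $\power(Z)$. Moreover, $j_U(\mu)=\mu$ for every well-founded ultrafilter $U$ on an ordinal.
\end{theorem}
\begin{proof}
By Proposition \ref{PROP:NoControl}, $\mu\leq\theta$. By Lemma \ref{LEM:Control}(1), $\mu$ is a limit ordinal, and the controlled ordinals are exactly those below $\mu$. By Lemma \ref{LEM:Control}(4), $\cf(\mu)=\omega$.

Fix nonzero ordinals $\zeta_n<\mu$, $n<\omega$, cofinal in $\mu$. Then $(n,x)\mapsto s_{\zeta_n}(x)$ maps $\omega\times R$ onto $\mu$, and $R$ surjects onto $\omega\times R$.

Let $U$ be a well-founded ultrafilter on $\delta$ and let $f:\delta\to\mu$. By $\sigma$-completeness there is $n$ such that $f<\zeta_n$ a.e. By Lemma \ref{LEM:Control}(3), $[f]_U<j_U(\zeta_n)<\mu$. Hence $j_U(\mu)=\mu$.
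\end{proof}

\begin{proof}(Theorem \ref{THM:Main1})\\
Apply Theorem \ref{THM:muZ} with $Z=\gamma$. Since $\gamma$ controls itself, $\mu(\gamma)>\gamma$.
\end{proof}

\subsection{The exact supremum}

We now take $Z=V_\epsilon$. Then $R=V_{\epsilon+1}$, and $\theta$ is the analogue for $R$ of the first term of the Solovay sequence \cite{Solovay}.

\begin{lemma}\label{LEM:muV}
$\mu(V_\epsilon)=\theta$. In particular, $\cf(\theta)=\omega$.
\end{lemma}
\begin{proof}
If $j$ fixes $V_\epsilon$ and $x\in R$, then $j(x)=\bigcup_{\alpha<\epsilon}j(x\cap V_\alpha)$, because $j[\epsilon]$ is cofinal in $\epsilon$. So $j\uhr V_\epsilon$ determines $j\uhr R$. If $j$ also fixes $s_\zeta$, then $j(s_\zeta(x))=s_\zeta(j(x))$ for all $x\in R$. Thus $s_\zeta$ is a witness for $\zeta$ whenever $0<\zeta<\theta$. Now apply Theorem \ref{THM:muZ}.
\end{proof}

The lower bound in Theorem \ref{THM:Main2} is modelled on the reflection arguments which produce measures on $\boldsymbol\delta^2_1$ under determinacy (see \cite{KoellnerWoodin}).

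\begin{proof}(Theorem \ref{THM:Main2})\\
For $\lambda\leq\gamma<\theta$, Lemmas \ref{LEM:Control}(2) and \ref{LEM:muV} give
\[
\sup_U j_U(\gamma)\leq\mu(\gamma)\leq\theta.
\]
It therefore suffices to find one $\gamma_0<\theta$ with $\sup_U j_U(\gamma_0)\geq\theta$.

For $z\in R$ and $a\in V_\epsilon$ let $z_a=\{b\mid(a,b)\in z\}\in R$. For $\psi:R\to\Ord$ let
\[
w(\psi,z)=\{(a,a')\in V_\epsilon\times V_\epsilon\mid\psi(z_a)<\psi(z_{a'})\}\in R.
\]
Given $z,y\in R$, let $h(z,y)$ be the least $\zeta<\theta$ such that $y=w(\psi,z)$ for some $\OD$ function $\psi:R\to\zeta$, and let $h(z,y)=0$ if there is no such $\zeta$. The function $h$ is $\OD$, so by Lemma \ref{LEM:Bounded} it is bounded by some $\gamma_0<\theta$. Let $X$ be the set of $\OD$ functions from $R$ to $\gamma_0$. Note that $X$ is well-orderable.

Fix $0<\zeta<\theta$ and let $\varphi=s_\zeta$. Take a correct $\eta$ with $R,X,\gamma_0,\varphi,\zeta\in V_\eta$. Take $\bar\eta<\kappa$ and an elementary $\pi:V_{\bar\eta}\to V_\eta$ with these sets in its range, and denote their preimages by bars. Since $\bar R\subseteq V_\epsilon$, the set
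\[
z=\{(a,b)\mid a\in\bar R,\ b\in\pi(a)\}
\]
belongs to $R$, and $z_a=\pi(a)$ for $a\in\bar R$. By the choice of $\gamma_0$ there is $\psi\in X$ with $w(\psi,z)=w(\varphi,z)$. Let
\[
\bar U=\{A\subseteq\bar X\mid\psi\in\pi(A)\}.
\]
Then $\bar U\in V_{\bar\eta}$, and the map $f\mapsto\pi(f)(\psi)$ shows that $\bar U$ is well-founded in $V_{\bar\eta}$.

For $a\in\bar R$ define $f_a:\bar X\to\bar\gamma_0$ by $f_a(\chi)=\chi(a)$. Then $\pi(f_a)(\psi)=\psi(z_a)$. So for $a,a'\in\bar R$,
\[
f_a<_{\bar U}f_{a'}\iff\psi(z_a)<\psi(z_{a'})\iff\varphi(\pi(a))<\varphi(\pi(a'))\iff\bar\varphi(a)<\bar\varphi(a').
\]
Sending $\bar\varphi(a)$ to the class of $f_a$ is therefore a well-defined order-preserving map from $\bar\zeta$ into ${}^{\bar X}\bar\gamma_0/\bar U$. By elementarity and the correctness of $\eta$, the ultrafilter $U=\pi(\bar U)$ on $X$ is well-founded and $j_U(\gamma_0)\geq\zeta$.
\end{proof}

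\section{Decomposability and Regular Ultrafilters}\label{SEC:Regular}

Fix a well-founded ultrafilter $U$ on an ordinal $\delta$. For a function $f$ with domain $\delta^n$ let
\[
\|f\|=\min\{|f[B]|\mid B\in U^n\}.
\]
Let $K(U)$ be the set of all cardinals $\|f\|$, as $n$ and $f$ vary. These are the cardinals at which some finite power of $U$ is decomposable. The following lemma is proved in the same way as the bound on the number of weak equivalence classes in \cite[Section 3]{AB}.

\begin{lemma}\label{LEM:Spectrum}
$|K(U)|<\lambda$.
\end{lemma}
\begin{proof}
Let $j$ be an embedding fixing $\delta$ and $r(U)$. By Lemma \ref{LEM:Rank}, $j$ fixes $U$, each $U^n$, and $K(U)$. Also $F=\Fix(j)\cap\delta\in U$, so $F^n\in U^n$.

Every member of $K(U)$ is $\|f\|$ for some $f:\delta^n\to\delta^n$. On $F^n$ we have $j(f)=j\circ f$, and $j$ is injective, so $j(\|f\|)=\|j(f)\|=\|f\|$. Let $e:\nu\to K(U)$ be the increasing enumeration. Then $j(e)=e$, and $e(j(\xi))=j(e(\xi))=e(\xi)$ for $\xi<\nu$. So $j$ fixes every $\xi\leq\nu$, and $\nu<\cp(j)<\lambda$.
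\end{proof}

Regularity and collapsing both give rise to families of the following kind.

\begin{definition}\label{DEF:Cover}
A \emph{$\gamma$-cover} of an ordinal $\rho$ is a family $\la e_t\mid t\in\delta^{<\omega}\ra$ of partial functions from $\gamma$ to $\rho$ such that $\rho=\bigcup_{n<\omega}S_n$, where
\[
S_n=\big\{\alpha<\rho\mid\{t\in\delta^n\mid\alpha\in\ran(e_t)\}\in U^n\big\}.
\]
\end{definition}

\begin{lemma}\label{LEM:NoCover}
If $\gamma\geq\lambda$ and $\mu=\mu(\gamma)$, then $\mu^+$ has no $\mu$-cover.
\end{lemma}
\begin{proof}
Given such a cover and $\alpha\in S_n$, let $g_\alpha(t)=\min e_t^{-1}\{\alpha\}$, which is defined for almost all $t\in\delta^n$. The map $\alpha\mapsto[g_\alpha]_{U^n}$ injects $S_n$ into $j_{U^n}(\mu)=\mu$, uniformly in $n$. So $\mu^+$ injects into $\omega\times\mu$, which is impossible.
\end{proof}

We aim to show that a $\nu$-cover of $\nu^+$ produces an element of $K(U)$ close to $\nu^+$. The difficulty is that $\nu^+$ may be singular. We will use two ZFC results inside an inner model.

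Given an ultrafilter and a limit ordinal $\tau$, call a function $f$ into $\tau$ \emph{unbounded} if $f>\beta$ a.e.\ for each $\beta<\tau$, and \emph{bounded} otherwise. The first result is due to Ketonen \cite{Ketonen}.

\begin{lemma}[ZFC]\label{LEM:Ketonen}
Let $W$ be a $\sigma$-complete ultrafilter on $Y$, and let $\chi<\tau$ be infinite cardinals with $\tau$ regular. Suppose that $f:Y\to\tau$ is a $<_W$-least unbounded function and $\cf(f(y))\leq\chi$ a.e. Then there are functions $c_\alpha:\chi\to\tau$, for $\alpha<\tau$, such that every $i<\tau$ belongs to $\ran(c_{f(y)})$ for almost all $y$.
\end{lemma}
\begin{proof}
By minimality, $f(y)$ is a limit ordinal a.e. For each limit $\alpha<\tau$ of cofinality at most $\chi$, choose a cofinal $b_\alpha\subseteq\alpha$ of size at most $\chi$. Let $b_\alpha=\emptyset$ for other $\alpha$.

For $\beta<\tau$, the function $y\mapsto\min(b_{f(y)}\setminus\beta)$ is defined and below $f$ a.e., so it is bounded. Thus there is $\beta'<\tau$ such that $b_{f(y)}$ meets $[\beta,\beta')$ a.e. Since $\tau$ is regular, we obtain pairwise disjoint intervals $I_i$, $i<\tau$, each of which meets $b_{f(y)}$ a.e. Choose $c_\alpha$ so that its range contains $\{i\mid b_\alpha\cap I_i\neq\emptyset\}$.
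\end{proof}

We call $(f,\vec c\,)$ a \emph{Ketonen pair of width $\chi$} for $W$ and $\tau$.

\begin{fact}[ZFC; Shelah {\cite[Chapter II]{Shelah}}]\label{FACT:Scale}
For every singular cardinal $\rho$ there are an increasing sequence $\la\tau_i\mid i<\cf(\rho)\ra$ of regular cardinals with supremum $\rho$, and a sequence $\la g_\beta\mid\beta<\rho^+\ra$ which is increasing and cofinal in $\prod_i\tau_i$ under eventual domination.
\end{fact}

\begin{proposition}\label{PROP:Cover}
Let $\nu$ be an infinite cardinal and let $\rho=\nu^+$. If $\rho$ has a $\nu$-cover, then $\rho\in K(U)$ or $\rho^+\in K(U)$.
\end{proposition}
\begin{proof}
Fix a $\nu$-cover $\vec e$. Let $\kappa=\cf(\rho)$ and fix a cofinal $\kappa$-sequence in $\rho$. If there is an unbounded function $h:\delta\to\kappa$, fix one as well. Let $A$ be a set of ordinals coding these objects, and let $M=L[A,U]$.

Then $M$ satisfies ZFC, $\nu$ and $\rho$ are cardinals in $M$, and $\cf^M(\rho)=\kappa$. In $M$, $U\cap M$ is a $\sigma$-complete ultrafilter whose $n$-th power is $U^n\cap M$. In particular, the sequence $\la S_n\mid n<\omega\ra$ of Definition \ref{DEF:Cover} belongs to $M$.

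The point of Ketonen pairs is that they remain useful in $V$. If $(f,\vec c\,)$ is a Ketonen pair in $M$ for $U^n\cap M$ and $\tau$, then for every $B\in U^n$, whether or not $B\in M$,
\begin{equation}\label{EQ:Cover}
\tau=\bigcup_{\alpha\in f[B]}\ran(c_\alpha).
\end{equation}

\noindent\textbf{Claim.} In $M$, for every regular $\tau$ with $\nu<\tau\leq\rho$, there are $n$ and a Ketonen pair of width $\nu$ for $U^n\cap M$ and $\tau$.

\smallskip
Work in $M$. Since $\tau$ is regular and uncountable, some $S_n\cap\tau$ is cofinal in $\tau$. Then $t\mapsto\sup(\ran(e_t)\cap\tau)$ is an unbounded function from $\delta^n$ to $\tau$. Let $f:\delta^n\to\tau$ be a least unbounded function. Each $\alpha\in S_n\cap\tau$ belongs to $\ran(e_t)\cap f(t)$ a.e. So $t\mapsto\sup(\ran(e_t)\cap f(t))$ is also unbounded, and by minimality it equals $f$ a.e. Hence $\cf(f(t))\leq\nu$ a.e., and the Claim follows from Lemma \ref{LEM:Ketonen}.

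\medskip
\noindent\textbf{Case 1: $\kappa=\rho$.} Apply the Claim with $\tau=\rho$. By \eqref{EQ:Cover}, $f[B]\times\nu$ surjects onto $\rho$ for every $B\in U^n$. Hence $\|f\|=\rho$.

\medskip
In the remaining cases $\rho$ is singular in $M$, so it is a limit of regular cardinals of $M$.

\medskip
\noindent\textbf{Case 2: $\kappa<\rho$ and $h$ exists.} By $\sigma$-completeness, $\kappa>\omega$. So in $M$ we can choose a single $n$, an increasing sequence $\la\tau_i\mid i<\kappa\ra$ of regular cardinals cofinal in $\rho$, and Ketonen pairs $(f_i,\vec c^{\,i})$ of width $\nu$ for $U^n\cap M$ and $\tau_i$. Define $F:\delta^{n+1}\to\kappa\times\rho$ by
\[
F(\la x\ra\fr t)=(h(x),f_{h(x)}(t)).
\]
Let $B\in U^{n+1}$. For cofinally many $i<\kappa$ there is $x$ with $h(x)=i$ and $B_x\in U^n$. Applying \eqref{EQ:Cover} to these sets $B_x$, we see that $((i,\alpha),\xi)\mapsto c^i_\alpha(\xi)$ maps $F[B]\times\nu$ onto $\rho$. Hence $\|F\|=\rho$.

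\medskip
\noindent\textbf{Case 3: $\kappa<\rho$ and every function from $\delta$ to $\kappa$ is bounded.} Here we use Shelah's scales as in \cite{Lipparini}. Work in $M$, and note that every function from $\delta$ to $\rho$ is also bounded. Take $\la\tau_i\mid i<\kappa\ra$ and $\vec g$ as in Fact \ref{FACT:Scale}, with $\tau_0>\nu$. Let $\tau=(\rho^+)^M$.

If all functions $\delta\to\tau_i$ were bounded, then by induction on $n$ all functions $\delta^n\to\tau_i$ would be bounded, contrary to the Claim. So we may choose unbounded functions $f_i:\delta\to\tau_i$. Let $G(x)$ be the least $\beta<\tau$ such that $f_i(x)<g_\beta(i)$ for all sufficiently large $i$.

We check that $G$ is unbounded. Suppose that $G\leq\beta$ a.e. Then for almost all $x$ there is a least $i(x)<\kappa$ such that $f_i(x)<g_\beta(i)$ for all $i\geq i(x)$. By the case assumption there is $i_0<\kappa$ with $i(x)\leq i_0$ a.e. Then $f_{i_0}<g_\beta(i_0)$ a.e., contradicting the choice of $f_{i_0}$.

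So there is a least unbounded $f:\delta\to\tau$. As $\rho$ is singular, $x\mapsto\cf(f(x))$ maps into $\rho$. It is therefore bounded a.e.\ by an infinite cardinal $\chi<\rho$. Lemma \ref{LEM:Ketonen} gives a Ketonen pair $(f,\vec c\,)$ of width $\chi$ for $U\cap M$ and $\tau$.

Back in $V$, we have $|\chi|\leq\nu$ and $\rho<\tau\leq\rho^+$. By \eqref{EQ:Cover}, $|f[B]|=|\tau|$ for every $B\in U$. Hence $\|f\|=|\tau|\in\{\rho,\rho^+\}$.
\end{proof}

Together with Lemma \ref{LEM:Spectrum}, this yields:

\begin{corollary}\label{COR:FewCovers}
There are fewer than $\lambda$ infinite cardinals $\nu$ such that $\nu^+$ has a $\nu$-cover.
\end{corollary}

\begin{definition}
$U$ is \emph{$(\kappa,\rho)$-regular} if there are sets $A_i\in U$, $i<\rho$, such that every point lies in $A_i$ for fewer than $\kappa$ indices $i$.
\end{definition}

The definition in \cite{AB} also asks that $U$ be $\kappa$-complete. We do not need this requirement.

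\begin{proof}(Theorem \ref{THM:Main3})\\
Suppose that $\la A_i\mid i<\kappa^+\ra$ witnesses $(\kappa,\kappa^+)$-regularity. Let $e_{\la x\ra}$ be the increasing enumeration of $\{i\mid x\in A_i\}$, and let $e_t=\emptyset$ for $t$ of length other than $1$. This is a $\kappa$-cover of $\kappa^+$, so the first assertion follows from Corollary \ref{COR:FewCovers}.

A $(\kappa,\kappa^{+\lambda})$-regular ultrafilter would be $(\nu,\nu^+)$-regular for each of the $\lambda$ cardinals $\nu\in[\kappa,\kappa^{+\lambda})$.
\end{proof}

In the same way, Lemma \ref{LEM:NoCover} shows that $U$ is not $(|\mu|,\mu^+)$-regular for $\mu=\mu(\gamma)$. This implies \cite[Theorem 4]{AB}.

\section{Cardinal Preservation for the Tree Prikry Forcing $\po(U)$}\label{SEC:Prikry}

We continue with a well-founded ultrafilter $U$ on $\delta$. A tree $T\subseteq\delta^{<\omega}$ is \emph{$U$-large} if $\emptyset\in T$ and $\{x\mid t\fr\la x\ra\in T\}\in U$ for all $t\in T$. The conditions of $\po(U)$ are the pairs $(s,T)$ with stem $s\in\delta^{<\omega}$ and $T$ a $U$-large tree. The extensions of $(s,T)$ are the conditions $(s\fr t,T')$ with $t\in T$ and $T'\subseteq\{u\mid t\fr u\in T\}$. Any two conditions with the same stem are compatible.

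Suppose that $p=(s,T)$ forces $\dot f:\check\gamma\to\check\rho$. For $t\in\delta^{<\omega}$, set $e_t(\xi)=\alpha$ if some extension of $p$ with stem $s\fr t$ forces $\dot f(\check\xi)=\check\alpha$. By compatibility, $e_t$ is a partial function from $\gamma$ to $\rho$. The next lemma is a variant of the weak Strong Prikry Property of \cite[Section 4]{AB}.

\begin{lemma}\label{LEM:Prikry}
Let $I\subseteq\rho$, and suppose that $p$ forces that $\ran(\dot f)$ meets $\check I$. Then for some $n<\omega$,
\[
\{t\in\delta^n\mid\ran(e_t)\cap I\neq\emptyset\}\in U^n.
\]
\end{lemma}
\begin{proof}
Otherwise $N_n=\{t\in\delta^n\mid\ran(e_t)\cap I=\emptyset\}\in U^n$ for every $n$. Call $t\in\delta^n$ \emph{good} if for every $m<\omega$,
\[
\{u\in\delta^m\mid t\fr u\in N_{n+m}\}\in U^m.
\]
The empty sequence is good, and every good $t\in\delta^n$ lies in $N_n$. If $t$ is good, then by $\sigma$-completeness $t\fr\la x\ra$ is good for almost all $x$. So the tree $T^*$ of all $t\in T$ whose initial segments, including $t$, are good is $U$-large.

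Some extension of $(s,T^*)$ forces $\dot f(\check\xi)=\check\alpha$ for some $\xi<\gamma$ and $\alpha\in I$. Its stem is $s\fr t$ for a good $t$. But then $e_t(\xi)=\alpha\in I$, a contradiction.
\end{proof}

\begin{proof}(Theorem \ref{THM:Main4})\\
If $p$ forces that $\dot f$ maps $\gamma$ onto $\rho$, then Lemma \ref{LEM:Prikry}, applied to each singleton $I$, shows that $\vec e$ is a $\gamma$-cover of $\rho$. Clause (3) now follows from Lemma \ref{LEM:NoCover}.

By Corollary \ref{COR:FewCovers}, the set $E$ of successor cardinals collapsed by some condition has size less than $\lambda$. If a limit cardinal $\rho$ is collapsed, then so are all sufficiently large successor cardinals below it, and $\rho=\sup(E\cap\rho)$. There are fewer than $\lambda$ such suprema. This proves (1).

For (2), let $\rho$ be regular, and suppose that $p$ forces $\dot f:\check\gamma\to\check\rho$ to be cofinal, where $\gamma<\rho$. Then $\rho>\omega$, and $g(t)=\sup\ran(e_t)<\rho$ for all $t$. For each $\beta<\rho$, Lemma \ref{LEM:Prikry} with $I=[\beta,\rho)$ gives a least $n$ such that $g\geq\beta$ on a set in $U^n$. By regularity, one $n$ works for cofinally many $\beta$. So $g[B]$ is cofinal in $\rho$ for all $B\in U^n$, and $\rho=\|g\uhr\delta^n\|\in K(U)$. Now apply Lemma \ref{LEM:Spectrum}.
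\end{proof}

Corollary \ref{COR:Alephs} follows, since collapsing $\aleph_{\lambda\cdot\alpha}$ would collapse at least $\lambda$ cardinals.

\section{Further Remarks and Questions}\label{SEC:Discussion}

\subsection{The number of exceptional cardinals}

Suppose that every set in $V_\lambda$ is well-orderable, and let $\nu<\lambda$ be an infinite cardinal. Take an embedding $j$ with $\kappa=\cp(j)>\nu$, and let $\rho=\kappa^{+\nu}$. The cardinal $j(\kappa)$ is inaccessible and $\lambda$ is a limit of inaccessibles, so $\rho<\min(j(\kappa),\lambda)$. Then
\[
U=\{A\subseteq\power_\kappa(\rho)\mid j[\rho]\in j(A)\}
\]
is a fine well-founded ultrafilter on a well-orderable set. It is $(\kappa,\rho)$-regular. A $\po(U)$-generic sequence covers $\rho$ by countably many sets of order type less than $\kappa$, so every cardinal in $(\kappa,\rho]$ is collapsed. Under this hypothesis, then, $\lambda$ cannot be lowered in Theorem \ref{THM:Main3} or Theorem \ref{THM:Main4}(1).

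We know of no examples above $\lambda$. Lemma \ref{LEM:NoCover} rules them out at the cardinals $\mu(\gamma)^+$, but our methods do not rule them out everywhere.

\begin{question}
Let $\kappa\geq\lambda$ be a cardinal. Can a well-founded ultrafilter $U$ on an ordinal be $(\kappa,\kappa^+)$-regular? Can $\po(U)$ collapse $\kappa^+$?
\end{question}

\subsection{Singularizing all cardinals}

In \cite[Section 6]{AB}, a symmetric extension $\mathcal N$ is built in which all sufficiently large cardinals are singular. It is shown there that each set of ordinals of $\mathcal N$ lies in an extension by one forcing $\po(U)$, and hence that strong limit cardinals above $\lambda$ are preserved. By Theorem \ref{THM:Main4}, the same argument shows that $\mathcal N$ preserves the cardinals $\aleph_{\lambda\cdot\alpha}$ and $\mu(\gamma)^+$ of its ground model.

\subsection{The value of the supremum}

Theorem \ref{THM:Main2} computes $\sup_U j_U(\gamma)$ only for $\gamma$ in certain intervals. We also do not know whether Theorem \ref{THM:Main1} extends from $\gamma$ to all surjective images of $\power(\gamma)$.

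\begin{question}
Let $\gamma\geq\lambda$. Is $\mu(\zeta)<\Theta(\power(\gamma))$ whenever $\gamma\leq\zeta<\Theta(\power(\gamma))$?
\end{question}

\end{document}
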